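\documentclass[11pt]{article}
\usepackage[a4paper, total={5.8in, 9in}]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sq}{\mathbin{\square}}

\title{Automorphism groups of Schreier graphs generated by general transposition sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A generating set of transpositions of $S_n$ defines a Schreier graph on the cosets of every Young subgroup. The trivial subgroup gives the Cayley graph, whose automorphism group was found by Gijswijt and de Meijer, and the subgroups $S_k\times S_{n-k}$ give the token graphs. For $n\geq5$ we determine the isomorphisms between these Schreier graphs for every Young subgroup and every generating set, the two-token case being a recent theorem of Luo and Hu. Apart from three explicit constructions, they come from isomorphisms of the transposition graphs and permutations of equal parts. As a corollary, we prove the token graph reconstruction conjecture for any number of tokens.
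\end{abstract}

\section{Introduction}

Let $T$ be a set of transpositions generating $S_n$. Its \emph{transposition graph} is the connected graph $G$ on $[n]$ with an edge $uv$ for each $(u\,v)\in T$. We identify an edge with its transposition. Fix a partition $\lambda=(\lambda_1\geq\dots\geq\lambda_\ell)$ of $n$. A \emph{configuration} is a map $x:[n]\to[\ell]$ that gives colour $a$ to exactly $\lambda_a$ vertices, and $\Omega$ is the set of configurations. We study the graph
\[
\Gamma_\lambda(G):=\bigl(\Omega,\ \{\{x,xe\}: x\in\Omega,\ e\in E(G),\ xe\neq x\}\bigr).
\]
This is the Schreier graph of $S_n$ on the cosets of $S_{\lambda_1}\times\dots\times S_{\lambda_\ell}$, without its loops. For $\lambda=(1^n)$ it is $\Cay(S_n,T)$. For $\lambda=(n-k,k)$ it is the \emph{token graph} $F_k(G)$, in which two $k$-subsets of $[n]$ are adjacent if their symmetric difference is an edge of $G$.

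Let $\Aut(\lambda)$ be the group of permutations $\sigma$ of the colours with $\lambda_{\sigma(a)}=\lambda_a$ for all $a$. An isomorphism $\Gamma_\lambda(G)\to\Gamma_\lambda(H)$ is \emph{standard} if it has the form $x\mapsto\sigma x\tau^{-1}$ with $\sigma\in\Aut(\lambda)$ and $\tau:G\to H$ an isomorphism.

For the Cayley graph, Feng~\cite{Feng} proved that all automorphisms are standard when $G$ is a tree. Ganesan extended this to girth at least five~\cite{Gan13} and showed that it fails for $K_n$~\cite{Gan15}. Gijswijt and de Meijer~\cite{GdM} settled the problem: if $n\geq5$ and $G\neq K_n$, then the automorphism group is $S_n\times\Aut(G)$.

For token graphs even the existence of $\tau$ has been open. Fabila-Monroy et al.~\cite{Token} conjectured that $F_k(G)\cong F_k(H)$ implies $G\cong H$. This is known for connected graphs without an induced $C_4$ or diamond~\cite{FT}, and for almost all graphs~\cite{Luo}. Luo and Hu~\cite{LH} recently proved it for $k=2$, and described all isomorphisms $F_2(G)\to F_2(H)$ for connected graphs with $n\geq5$. We know of no general result for the other partitions.

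Three constructions give automorphisms that need not be standard.
\begin{itemize}
\item If $\lambda=(1^n)$ and $G=K_n$, there is the \emph{inversion} $x\mapsto x^{-1}$~\cite{Gan15}.
\item If $\lambda=(n-2,1,1)$, a configuration is an ordered pair of distinct vertices. For a Cartesian product $G=X\sq Y$, the \emph{coordinate exchange} sends $((p,q),(p',q'))$ to $((p,q'),(p',q))$. Its analogue for $F_2(G)$ is known, see~\cite{LH}.
\item Let $r,s$ be \emph{twins} in $G$, that is, $N(r)\setminus\{s\}=N(s)\setminus\{r\}$. A \emph{twin switch} of $F_k(G)$ interchanges $R\cup\{r\}$ and $R\cup\{s\}$ for all $R$ in some union of components of $F_{k-1}(G-r-s)$, and fixes the other configurations~\cite{Cuts}. It is standard if $G-r-s$ is connected.
\end{itemize}
Our main result says that there is nothing else.

\begin{theorem}\label{Thm:Main}
Let $G$ and $H$ be connected graphs on $[n]$, where $n\geq5$. Suppose that $\lambda_1\leq n-2$ and $\lambda\neq(n-2,2)$. Then every isomorphism $\Gamma_\lambda(G)\to\Gamma_\lambda(H)$ is standard or equals $\Psi\circ\eta$, where $\Psi$ is standard and one of the following holds:
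\begin{itemize}
\item[\textup{(a)}] $\lambda=(1^n)$, $G=K_n$ and $\eta$ is the inversion;
\item[\textup{(b)}] $\lambda=(n-2,1,1)$, $G=X\sq Y$ and $\eta$ is the coordinate exchange;
\item[\textup{(c)}] $\lambda$ has two parts and $\eta$ is a product of twin switches.
\end{itemize}
\end{theorem}

The omitted partitions are $(n)$ and $(n-1,1)$, which give a single vertex and $G$ itself, and $(n-2,2)$, which is the case treated in~\cite{LH}. The theorem of~\cite{GdM} is the case $\lambda=(1^n)$ of the following immediate consequence. Our proof does not use it.

\begin{corollary}
Let $G$ be connected, $n\geq5$ and $\lambda_1\leq n-3$. Suppose that $(G,\lambda)\neq(K_n,(1^n))$ and, if $\lambda$ has two parts, that no pair of twins disconnects $G$. Then $\Aut(\Gamma_\lambda(G))\cong\Aut(G)\times\Aut(\lambda)$.
\end{corollary}

Together with the case $k=2$ from~\cite{LH}, Theorem~\ref{Thm:Main} also gives the conjecture of~\cite{Token}, with no connectivity assumption.

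\begin{corollary}\label{Cor:Rec}
Let $G$ and $H$ be graphs on $n$ vertices and let $1\leq k\leq n-1$. If $F_k(G)\cong F_k(H)$, then $G\cong H$.
\end{corollary}

Section~\ref{Sec:Prelim} collects the tools. Section~\ref{Sec:Three} treats three or more colours, starting from the equality case of Aldous' spectral gap theorem. Section~\ref{Sec:Two} treats two colours by a local analysis of $4$-cycles, and Section~\ref{Sec:Rec} proves Corollary~\ref{Cor:Rec}.

\section{Schreier graphs generated by transpositions}\label{Sec:Prelim}

The edge $\{x,xe\}$ with $e=uv$ has \emph{label} $e$ and \emph{pair} $\{x(u),x(v)\}$. We write $\mu(x,y)$ for the number of common neighbours of two configurations.

Until Section~\ref{Sec:Rec}, $G$ and $H$ are connected, $n\geq5$, and $\Phi:\Gamma_\lambda(G)\to\Gamma_\lambda(H)$ is an isomorphism. We use $\Phi$ to regard the two graphs as one graph $\Gamma$ with two descriptions. Thus each edge of $\Gamma$ has a $G$-label, an $H$-label, a $G$-pair and an $H$-pair.

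\subsection{Preliminaries on isomorphisms}

For positive weights $w$ on $E(G)$, let $L_w$ be the weighted Laplacian of $G$ and $\gamma(w)$ its least positive eigenvalue. The next theorem is due to Caputo, Liggett and Richthammer with weak inequality, and to Belotserkovskiy and Chen in the strict form.

\begin{theorem}[\cite{CLR,BC}]\label{Thm:Aldous}
Let $G$ be connected with $n\geq5$. In every irreducible representation of $S_n$ other than the trivial and the standard one, all eigenvalues of $\sum_{e\in E(G)}w_e(1-e)$ are strictly larger than $\gamma(w)$.
\end{theorem}

We also need the Sabidussi--Vizing theorem. Here \emph{prime} refers to the Cartesian product.

\begin{theorem}[{\cite[Chapter 6]{HIK}}]\label{Thm:SV}
Every finite connected graph is a product of prime graphs. Every isomorphism between two products of connected prime graphs consists of a bijection between the factors and isomorphisms between corresponding factors.
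\end{theorem}

\begin{lemma}\label{Lem:Labels}
Let $\ell\geq2$. If two edges of $\Gamma$ have the same $G$-label exactly when they have the same $H$-label, then $\Phi$ is standard.
\end{lemma}
\begin{proof}
There is a bijection $e\mapsto e'$ from $E(G)$ to $E(H)$ with $\Phi(xe)=\Phi(x)e'$ for all $x$ and $e$. This includes the case $xe=x$, in which no edge at $x$ has label $e$. As $S_n$ acts faithfully on $\Omega$, the bijection extends to an automorphism of $S_n$. It preserves the class of transpositions and is therefore inner, say $e'=\tau e\tau^{-1}$. The bijection $x\mapsto\Phi(x)\tau$ commutes with the action of $S_n$. So $x$ and $\Phi(x)\tau$ have the same stabilizer, and hence the same colour classes. Thus $\Phi(x)\tau=\sigma x$ for some $\sigma\in\Aut(\lambda)$, and by transitivity the same $\sigma$ works for all $x$.
\end{proof}

Note that if $\Phi(x)=\sigma x\tau^{-1}$ for any permutation $\tau$, then $\tau$ maps $E(G)$ onto $E(H)$.

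\subsection{Preliminaries on colour pairs}

\begin{lemma}\label{Lem:Pairs}
Consider two edges at $x$ with labels $e\neq f$.
\begin{itemize}
\item[\textup{(a)}] If $e$ and $f$ are disjoint, then $\mu(xe,xf)$ is even, and it is $2$ if the pairs differ.
\item[\textup{(b)}] If $e$ and $f$ meet and the pairs differ, then $\mu(xe,xf)$ is odd.
\end{itemize}
In both cases $xe$ and $xf$ are not adjacent. So all edges of a triangle have the same pair.
\end{lemma}
\begin{proof}
In (a), $xe$ and $xf$ differ at four vertices. Each way of splitting this difference into two swaps along edges gives two common neighbours, and the splitting is unique if the pairs differ. In (b), they differ by a $3$-cycle on three vertices of distinct colours. Of its three factorizations into two transpositions, one or all three use only edges of $G$.
\end{proof}

\begin{lemma}\label{Lem:Colours}
Let $\ell\geq3$. Suppose that there is a permutation $\sigma$ of the colours such that every edge with $G$-pair $Q$ has $H$-pair $\sigma(Q)$. Then $\Phi$ is standard.
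\end{lemma}
\begin{proof}
Fix $e=uv\in E(G)$. By Lemma~\ref{Lem:Labels} and symmetry, it suffices to show that the $H$-label of $\{x,xe\}$ is the same for all $x$ with $x(u)\neq x(v)$. Call the swap $x\to xf$ \emph{allowed} if $f=e$ or if $e$ and $f$ have different pairs at $x$. We show that allowed swaps preserve this $H$-label and connect all such $x$.

Suppose that $f$ is disjoint from $e$. By Lemma~\ref{Lem:Pairs} the two $H$-labels at $x$ are disjoint too, and both descriptions generate the same $4$-cycle. Its opposite edges have equal $H$-labels.

Suppose that $f\neq e$ meets $e$. Applying $e$ and $f$ alternately gives a $6$-cycle whose pairs run twice through the three pairs in a triple of colours. Let $h_i$ be the $H$-label of step $i$, and let $k_i$ be the colour common to the $H$-pairs of steps $i$ and $i+1$. By Lemma~\ref{Lem:Pairs}, $h_i$ and $h_{i+1}$ have a common vertex, and it has colour $k_i$ between these steps. Step $i$ turns the end of $h_i$ of colour $k_{i-1}$ into the end of colour $k_i$. So all $h_i$ contain one and the same vertex. If steps $i<j$ are cyclically consecutive uses of one label, then $k_j=k_{i-1}$, so $j-i\equiv2\pmod 3$. These gaps add up to $6$, so all are $2$. Hence $h_1=h_5$, as required.

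For connectivity, let $x(u)=a$ and $x(v)=b$, and let $y$ have colour $c\notin\{a,b\}$. Move $c$ along a shortest path to a neighbour of $e$, swap it with $a$ (using $e$ before and after if needed), and move $a$ back along the path. Skipping swaps of equal colours, all these swaps are allowed, and their total effect is $(u\,y)$. Next let $y'\notin e$ have colour $d\neq c$, where by symmetry $d\neq b$. The operations $(u\,y),(u\,y'),(u\,y)$, of which the last is void if $d=a$, interchange the colours of $y$ and $y'$. Two vertices outside $e$ of colours $a$ and $b$ can be interchanged by way of a vertex of a third colour. So we can put any two distinct colours on $e$ and rearrange the rest at will.
\end{proof}

\subsection{Preliminaries on token graphs}\label{Sec:Token}

In $F_k(G)$ a configuration is a set of \emph{occupied} vertices, or \emph{tokens}. The other vertices are \emph{empty}. An edge is traversed by a \emph{move} $u\to v$. We write $R+v$ and $R-v$ for adding and removing a vertex, and we often list only the tokens on the vertices under discussion.

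Two configurations $B,B'$ form a \emph{short} pair if $|B\setminus B'|=1$ and a \emph{long} pair if $|B\setminus B'|=2$. For a $4$-cycle $p\,r\,q\,s$ of $G$, the configurations $\{p,q\}$ and $\{r,s\}$ are called \emph{poles}. Their four common neighbours $\{p,r\},\{q,s\},\{p,s\},\{q,r\}$ are the \emph{equators}. The first two are \emph{opposite}, and so are the last two. Non-opposite equators form short pairs. A move at a pole either leads to an equator or meets the cycle in at most one vertex.

The labels of a path from $B$ to $B'$ of length two have symmetric difference $B\triangle B'$. This gives the following lemma; see also~\cite[Lemma 5]{Twist}.

\begin{lemma}\label{Lem:Common}
\begin{itemize}
\item[\textup{(a)}] The common neighbours of $R+v$ and $R+w$ correspond to the vertices $x\in N(v)\cap N(w)$. They are $M_x=R+x$ for $x\notin R$ and $M_x=R-x+v+w$ for $x\in R$. If $x,x'$ are both in $R$ or both outside $R$, then $M_x\triangle M_{x'}=\{x,x'\}$. Otherwise $M_x$ and $M_{x'}$ are poles.
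\item[\textup{(b)}] For a long pair, $\mu(B,B')$ is twice the number of perfect matchings between $B\setminus B'$ and $B'\setminus B$. It equals $4$ exactly for poles.
\end{itemize}
\end{lemma}

A \emph{square} is an induced $4$-cycle of $F_k(G)$. By Lemma~\ref{Lem:Common} there are three kinds, as in~\cite[Proposition 4.1]{FT}.
\begin{itemize}
\item A \emph{commuting} square has two long diagonals and is generated by two disjoint moves.
\item An \emph{orbit} has two short diagonals. One token, or one empty place, travels around an induced $4$-cycle of $G$.
\item A \emph{skew} square consists of two poles and two non-opposite equators.
\end{itemize}
A square is \emph{plain} if $\mu=2$ for both diagonals. A plain square is commuting or an orbit. For a plain orbit, opposite vertices of the $4$-cycle in $G$ have exactly two common neighbours. We will often use that the token graphs of a connected graph are connected.

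\section{Proof of main theorem: three or more colours}\label{Sec:Three}

Let $\ell\geq3$. Put $U=\{f\in\mathbb R^n:\sum_v f(v)=0\}$ and $K=\{\varphi\in\mathbb R^\ell:\sum_a\lambda_a\varphi(a)=0\}$. We regard $f\otimes\varphi\in U\otimes K$ as the function $x\mapsto\sum_v f(v)\varphi(x(v))$ on $\Omega$. If $x(u)=a$ and $x(v)=b$, its values at $x$ and $x(u\,v)$ differ by
\begin{equation}\label{Eq:Increment}
(f(u)-f(v))(\varphi(a)-\varphi(b)).
\end{equation}
This embeds $U\otimes K$ in $\mathbb R^\Omega$. By Young's rule the standard representation has multiplicity $\ell-1$ in $\mathbb R^\Omega$, so $U\otimes K$ is its whole isotypic component.

Call subspaces $W,W'\subseteq U$ \emph{matched} if composition with $\Phi$ maps $W'\otimes K$ onto $W\otimes K$. Sums of matched pairs are matched, and we let $(W,W')$ be the largest matched pair. An edge $uv$ of $G$ is \emph{visible} if $f(u)\neq f(v)$ for some $f\in W$, and likewise for $H$ and $W'$. By~\eqref{Eq:Increment}, an edge of $\Gamma$ has a visible $G$-label if and only if it has a visible $H$-label.

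\begin{lemma}
The visible edges form connected spanning subgraphs of $G$ and $H$.
\end{lemma}
\begin{proof}
Give the visible edges weight $1$ and the others weight $\varepsilon>0$. Then $\Phi$ preserves the induced weights on $\Gamma$. The weighted Laplacian of $\Gamma$ acts on $U\otimes K$ as $L_w\otimes\id$. By Theorem~\ref{Thm:Aldous}, the eigenspace of its least positive eigenvalue is $W_\varepsilon\otimes K$, where $W_\varepsilon$ is the $\gamma(w)$-eigenspace of $L_w$. The same holds for $H$, so $W_\varepsilon\subseteq W$. Hence the vectors in $W_\varepsilon$ are constant on every invisible edge, and their Rayleigh quotient is the same as with all weights $1$. So $\gamma(w)$ is bounded away from zero as $\varepsilon\to0$. If the visible subgraph were disconnected, a vector in $U$ that is constant on its components would give $\gamma(w)=O(\varepsilon)$.
\end{proof}

We now delete the invisible edges from $G$ and $H$. The map $\Phi$ is still an isomorphism. If it is standard for the smaller graphs, then it is standard for the original ones.

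Define $z_{uv}\in W^*$ by $z_{uv}(f)=f(u)-f(v)$, define $z'_{uv}\in W'^*$ similarly, and define $\rho_{ab}\in K^*$ by $\rho_{ab}(\varphi)=\varphi(a)-\varphi(b)$. The $\rho_{ab}$ satisfy the same linear relations as the roots $\mathbf e_a-\mathbf e_b$. Let $\theta:W^*\otimes K^*\to W'^*\otimes K^*$ be the transpose of composition with $\Phi$. By~\eqref{Eq:Increment}, if an edge of $\Gamma$ has $G$-label $uv$, $G$-pair $\{a,b\}$, $H$-label $u'v'$ and $H$-pair $\{a',b'\}$, then
\[
\theta(z_{uv}\otimes\rho_{ab})=\pm z'_{u'v'}\otimes\rho_{a'b'}\neq0.
\]
So the $H$-pair depends only on the $G$-label $e$ and the $G$-pair $Q$. We denote it by $P_e(Q)$. Let $B_\sigma$ be the set of $e\in E(G)$ for which $P_e$ is induced by the permutation $\sigma$ of the colours. Let $B_P$ be the set of $e$ for which $P_e$ is constant with value $P$, and call such edges \emph{constant}. Define $B'_\sigma,B'_P\subseteq E(H)$ in the same way from $\Phi^{-1}$.

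\begin{lemma}\label{Lem:Types}
\begin{itemize}
\item[\textup{(i)}] Every edge of $G$ is constant or lies in some $B_\sigma$.
\item[\textup{(ii)}] An edge of $\Gamma$ has its $G$-label in $B_\sigma$ if and only if its $H$-label is in $B'_{\sigma^{-1}}$.
\item[\textup{(iii)}] If two edges of a triangle of $G$ lie in $B_\sigma$, then so does the third. If two are constant, then so is the third.
\end{itemize}
\end{lemma}
\begin{proof}
Let $e=uv$ and $z=z_{uv}$. For distinct colours $a,b,c$, the images of $z\otimes\rho_{ab}$, $z\otimes\rho_{bc}$ and $z\otimes\rho_{ca}$ are nonzero decomposable tensors with sum zero. There are two possibilities. Either $P_e$ takes a single value on the triple $abc$, or it maps its three pairs to the three pairs of a triple and the first factors are proportional.

Suppose that $P_e$ has the single value $P$ on $abc$, and let $d$ be a fourth colour. If $P_e(ad)\neq P$, then $abd$ and $acd$ are mapped to the same triple. This gives $P_e(bd)=P_e(cd)\neq P=P_e(bc)$, which is impossible on $bcd$. So $P_e$ has the value $P$ on all pairs in $abcd$, and it follows that $e$ is constant.

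Otherwise all first factors are proportional. The pairs $\{1,a\}$ are then mapped to pairwise intersecting pairs with independent vectors $\rho$, so to pairs through one colour. As triples go to triples, $P_e$ is induced by a permutation $\sigma$. The relation on each triple shows that for some $z'$,
\begin{equation}\label{Eq:Left}
\theta(z\otimes\rho_{ab})=z'\otimes\rho_{\sigma(a)\sigma(b)}\quad\text{for all }a,b.
\end{equation}
This proves (i), and applying $\theta^{-1}$ to~\eqref{Eq:Left} proves (ii).

The three vectors $z$ of an oriented triangle have sum zero, so the first part of (iii) follows from~\eqref{Eq:Left}. Suppose that two edges are constant with values $P,P'$ and the third satisfies~\eqref{Eq:Left}. Then $z'\otimes\rho_{\sigma(a)\sigma(b)}=\iota(\rho_{ab})\otimes\rho_P+\iota'(\rho_{ab})\otimes\rho_{P'}$ for injective linear maps $\iota,\iota'$. If $P=P'$, all $\rho_{ab}$ are proportional. If $P\neq P'$, the image of $\iota$ lies in $\mathbb Rz'$. Both contradict $\dim K\geq2$.
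\end{proof}

For a set $B$ of edges, let $N(B,Q)(x)$ be the number of edges in $B$ whose ends have the pair of colours $Q$ in $x$, and put $D(B,c)=\sum_{Q\ni c}N(B,Q)$. A swap of the colours $a,b$ does not change $N(B,Q)$ if $a,b\notin Q$. It does not change $D(B,c)$ if $c\notin\{a,b\}$, since $D(B,c)$ counts the edges of $B$ leaving the class of colour $c$. Counting the edges of $\Gamma$ at a configuration in both descriptions, and using Lemma~\ref{Lem:Types}, we get
\begin{equation}\label{Eq:Count}
N(B_\sigma,Q)=N(B'_{\sigma^{-1}},\sigma(Q))\circ\Phi,\qquad N(B_P,Q)=N(B'_Q,P)\circ\Phi.
\end{equation}

\begin{lemma}\label{Lem:Twin}
Let $uv\in E(G)$ and $B\subseteq E(G)$, and let $a,b,c$ be distinct colours with $\lambda_c\leq n-3$. Suppose that no swap with label $uv$ and pair $\{a,b\}$ changes $N(B,\{a,c\})$. Then $h(t):=[ut\in B]-[vt\in B]$ is zero for all $t\notin\{u,v\}$.
\end{lemma}
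\begin{proof}
Up to sign, the change is the sum of $h$ over the class of colour $c$. This class can be any $\lambda_c$-subset of the $n-2$ other vertices, and $1\leq\lambda_c\leq n-3$. So $h$ is constant, and then zero.
\end{proof}

\begin{lemma}\label{Lem:Constant}
Let $e=uv$ and $uy$ be edges of $G$ with $uy\in B_P$ and $e\notin B_P$. Then $vy$ is a constant edge of $G$.
\end{lemma}
\begin{proof}
At most one pair $Q$ has $P_e(Q)=P$. At most one pair has no colour $c$ with $\lambda_c\leq n-3$ in its complement. Choose a pair $\{a,b\}$ that is neither, such a colour $c$, and $d\in P\setminus P_e(\{a,b\})$. Let $B$ be the union of the sets $B_{P'}$ with $d\in P'$. By~\eqref{Eq:Count}, $N(B,\{a,c\})=D(B'_{\{a,c\}},d)\circ\Phi$. A swap with $G$-label $e$ and $G$-pair $\{a,b\}$ does not change this, as its $H$-pair avoids $d$. Lemma~\ref{Lem:Twin} gives $vy\in B$.
\end{proof}

We finish the proof in three cases.

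\medskip\noindent\textbf{I. Some edge of $G$ is constant.} By Lemmas~\ref{Lem:Constant} and~\ref{Lem:Types}(iii) and connectivity, all edges are constant. Every pair is the $H$-pair of some edge of $\Gamma$, so every $B_P$ is nonempty. Hence two adjacent edges of $G$ have different values, and by Lemma~\ref{Lem:Constant} they lie in a triangle. If $\lambda_1\geq2$, placing the colours $1,1,2$ on it gives a triangle of $\Gamma$ with two different $H$-pairs, contrary to Lemma~\ref{Lem:Pairs}.

So $\ell=n$. As all $\binom n2$ sets $B_P$ are nonempty, $G=K_n$, and likewise $H=K_n$. The $G$-pairs now correspond bijectively to the $H$-labels. The inversion $\eta$ interchanges labels and pairs, so $\Phi\circ\eta$ is standard by Lemma~\ref{Lem:Labels}. This is (a).

\medskip\noindent\textbf{II. All edges of $G$ lie in one $B_\sigma$.} Then $\Phi$ is standard by Lemma~\ref{Lem:Colours}.

\medskip\noindent\textbf{III. No edge is constant, and there are edges $e=uv\in B_{\sigma_0}$ and $uy\in B_{\sigma_1}$ with $\sigma_0\neq\sigma_1$.} Put $\sigma=\sigma_0^{-1}\sigma_1$ and $B=B_{\sigma_1}$, and define $h$ as in Lemma~\ref{Lem:Twin}. By Lemma~\ref{Lem:Types}(iii), $h(y)=1$.

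Let $c$ be moved by $\sigma$, and take $d\notin\{c,\sigma(c)\}$. A swap with $G$-label $e$ and $G$-pair $\{c,d\}$ has an $H$-pair avoiding $\sigma_1(c)$. By~\eqref{Eq:Count} it does not change $D(B,c)$. This says that
\begin{equation}\label{Eq:Cut}
\sum_{t\notin\{u,v\}}h(t)=2\sum_{t\in A}h(t)\quad\text{for every $(\lambda_c-1)$-subset $A$ of $[n]\setminus\{u,v\}$}.
\end{equation}
If $\lambda_c\geq2$, then $h$ is constant because $\lambda_c-1\leq n-3$, so $h=1$. Then~\eqref{Eq:Cut} gives $\lambda_{c'}=n/2$ for every colour $c'$ moved by $\sigma$, which contradicts $\ell\geq3$. So $\sigma$ only moves colours of multiplicity one.

Suppose that $\ell\geq4$, and let $a$ be moved by $\sigma$. Choose $c\notin\{a,\sigma^{-1}(a)\}$. If $\ell=4$, choose it with $\lambda_c\geq2$, so that $\sigma(c)=c$. In either case there is a colour $b\notin\{a,c,\sigma(a),\sigma(c)\}$. Then $\sigma_0(\{a,b\})$ and $\sigma_1(\{a,c\})$ are disjoint. By~\eqref{Eq:Count}, Lemma~\ref{Lem:Twin} applies and gives $h=0$, a contradiction.

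Hence $\lambda=(n-2,1,1)$ and $\sigma=(2\,3)$. The number of edges of $\Gamma$ with a given label and pair $\{a,b\}$ is proportional to $\lambda_a\lambda_b$. So by Lemma~\ref{Lem:Types}(ii), every permutation that occurs fixes the pair $\{2,3\}$. Thus $E(G)$ is the union of $G_1:=B_{\id}$ and $G_2:=B_{(2\,3)}$.

Write a configuration as the ordered pair of the vertices of colours $2$ and $3$. The edges of $\Gamma$ with pair $\{2,3\}$ join $(u,v)$ to $(v,u)$ for $uv\in E(G)$, and $\Phi$ maps them onto the edges of the same kind. Any other edge changes one coordinate. Its image changes the same coordinate if the label is in $G_1$, and the other coordinate if it is in $G_2$.

For $uv\in E(G)$, let $\tau(v)$ be the first coordinate of $\Phi(v,u)$ if $uv\in G_1$, and the second if $uv\in G_2$. To see that this does not depend on $u$, take another neighbour $w$ of $v$ and consider the path $(v,u),(w,u),(w,v)$. If $uv\in G_1$ and $vw\in G_2$, the first coordinate is constant along its image, which proves the claim. If both edges lie in the same $G_i$, the two steps of the image change different coordinates. Their $H$-labels meet by Lemma~\ref{Lem:Pairs}. So the second step enters the vertex that the first step left, which again proves the claim.

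We now have $\Phi(v,u)=(\tau(v),\tau(u))$ for $uv\in G_1$ and $\Phi(v,u)=(\tau(u),\tau(v))$ for $uv\in G_2$. Therefore $\tau$ is onto and is an isomorphism $G\to H$, and we may assume that $\tau=\id$. Setting $\Phi(v,v)=(v,v)$ extends $\Phi$ to an automorphism of $G\sq G$. It maps an edge in the first coordinate to an edge in the first coordinate exactly when the corresponding edge of $G$ is in $G_1$. By Theorem~\ref{Thm:SV}, the edges of $G$ belonging to any one prime factor lie all in $G_1$ or all in $G_2$. So $G=X\sq Y$, where $G_1$ and $G_2$ are the edges in the two directions. For the coordinate exchange $\eta$, the map $\Phi\circ\eta$ preserves all pairs, and it is standard by Lemma~\ref{Lem:Colours}.

It remains to check that no edges were deleted. If $f\in U$ depends on only one coordinate of $X\sq Y$, then composition with $\eta$ preserves $f\otimes K$. So $f\in W$ by maximality. These functions separate the vertices, so every edge of the original graph is visible. This is (b), and the proof for $\ell\geq3$ is complete.

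\section{Proof of main theorem: two colours}\label{Sec:Two}

Now $\Gamma=F_k(G)$ with $3\leq k\leq n-3$. Each notion of Section~\ref{Sec:Token} has a $G$-version and an $H$-version, whereas adjacency and $\mu$ belong to $\Gamma$ itself. \emph{Complementing} a description means interchanging its occupied and empty vertices. This preserves labels and the kinds of pairs and squares, and we do it freely for either graph. All statements below also hold with $G$ and $H$ interchanged.

\begin{lemma}\label{Lem:Poles}
Two configurations that are $G$-poles are also $H$-poles.
\end{lemma}
\begin{proof}
Call $B,B'$ \emph{mixed} if they are poles in one description and a short pair in the other. Suppose that $B=\{p,q\}$ and $B'=\{r,s\}$ are $G$-poles, while $B=R+v$ and $B'=R+w$ in $H$. Then $vw\notin E(H)$, and $X=N_H(v)\cap N_H(w)$ has four elements. The equators are the $M_x$ with $x\in X$. The \emph{status} of $x$ is whether or not it lies in $R$.

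\smallskip\noindent\emph{(1) The $G$-opposite equators divide $X$ into two pairs of non-adjacent vertices of equal status.} Opposite equators are non-adjacent. They have $\mu=2$ unless $p,q,r,s$ induce a $K_4$, in which case all non-opposite equators are adjacent. Either way the claim follows from Lemma~\ref{Lem:Common}(a).

\smallskip\noindent\emph{(2) If $R_1$ arises from $R$ by a move in $H-v-w$, then $R_1+v$ and $R_1+w$ are mixed.} These configurations are non-adjacent and have $\mu=4$. They are neighbours of $B$ and $B'$, respectively, and are not equators. So at least two vertices of the $G$-cycle are met by neither of the two $G$-moves. If the new pair were $G$-short, it would differ in exactly these two vertices, one from $\{p,q\}$ and one from $\{r,s\}$. It would then be adjacent. So it is a pair of $G$-poles.

\smallskip\noindent\emph{(3) A component of $H-v-w$ that meets $X$ is contained in $X$, contained in $R$, or disjoint from $R$.} Otherwise moves inside it could change the parity of $|R\cap X|$, contrary to (1) and (2).

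\smallskip
Suppose that $|R\cap X|=2$. Then non-opposite equators are $H$-poles and $G$-short, so they are mixed with the roles reversed. In particular $X'=N_G(p)\cap N_G(q)$ and $N_G(r)\cap N_G(s)$ both have four elements. Apply (3) to the pair $\{p,r\},\{q,r\}$. The component of $G-p-q$ that contains the occupied vertex $r$ also contains the empty vertex $s$ and two common neighbours of $r$ and $s$. So these four vertices form $X'$. But then $r$ has no non-adjacent partner of equal status in $X'$, contrary to (1).

After complementing $H$ if necessary, we therefore have $R\cap X=\emptyset$. By (3), the tokens of $R$ lie in components of $H-v-w$ that avoid $X$. By (2) we may assume that some $t\in R$ is adjacent to $v$ or $w$, say to $w$. As $t\notin X$, it is not adjacent to $v$. Let $B_1=B-t+w$. For each $x\in X$ we have $\mu(B_1,M_x)=2$, and the common neighbour other than $B$ is $M'_x=R-t+w+x$. Moreover $\mu(B',M'_x)=1$, since $N_H(t)\cap N_H(x)=\{w\}$.

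Let $g$ be the $G$-move from $B$ to $B_1$. After complementing $G$ and renaming if necessary, $g$ avoids the $G$-cycle or $g$ is $p\to p_1$ with $p_1$ outside the cycle. Choose $x$ with $M_x=\{p,r\}$. As $g$ is disjoint from $q\to r$, the configuration $M'_x$ arises from $M_x$ by $g$. In the first case $B'$ and $M'_x$ are opposite in a commuting square, so $\mu(B',M'_x)\geq2$. In the second case
\[
\mu(B',M'_x)=|N_G(s)\cap N_G(p_1)|=\mu(\{q,s\},B_1)=2.
\]
Both are contradictions.
\end{proof}

The next lemma is the main step. It fails for two tokens, because of the coordinate exchange.

\begin{lemma}\label{Lem:Orbit}
No square is both $G$-commuting and an $H$-orbit.
\end{lemma}
\begin{proof}
Suppose otherwise. After complementing $H$ if necessary, the square is $Q_R=A_1A_2A_3A_4$, where $A_i=R+c_i$ for an induced cycle $C=c_1c_2c_3c_4$ of $H$ that avoids $R$. Note that $|R|\geq2$. By Lemma~\ref{Lem:Poles} neither diagonal is a pair of $G$-poles, so $Q_R$ is plain.

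\smallskip\noindent\emph{Claim 1. If $R_1$ arises from $R$ by a move in $H-C$, then $Q_{R_1}$ is $G$-commuting.}

The square $Q_{R_1}$ is plain. If the claim fails, we may assume that its corners are $S+d_i$ for an induced cycle $D=d_1d_2d_3d_4$ of $G$. The $G$-move from $S+d_i$ to $A_i$ leaves $Q_{R_1}$, so it meets $D$ in at most one vertex. As $Q_R$ is $G$-commuting, every vertex of $G$ lies in as many of $A_1,A_3$ as of $A_2,A_4$. So each $d_j$ is met by one of the four moves, and hence by exactly one. Thus $|A_i\cap D|\in\{0,2\}$, and by adjacency this number does not depend on $i$.

If it is $0$, then $A_1,A_3$ is a $G$-short pair, which is false. If it is $2$, then $d_j$ lies in $A_j$ and in exactly one other $A_i$, and $i-j$ is odd. So each $A_i\cap D$ is an edge of $D$. A move inside $D$ would turn an edge into a diagonal, so these four edges coincide. This is impossible, as $d_i\in A_i$ for all $i$.

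\smallskip
Let $uv$ and $u'v'$ be the $G$-labels of $Q_R$. Let $Z$ and $Z'$ be the two configurations obtained from a corner by putting both of its tokens on these four vertices on $\{u,v\}$, or both on $\{u',v'\}$.

\smallskip\noindent\emph{Claim 2. Let $t\in R$ be adjacent to $C$ in $H$. Then $t$ has a neighbour outside $C$ that is adjacent to $C$. In the $H$-description, $Z$ and $Z'$ both contain $R-t$, and one of them does not contain $t$.}

Let $t$ be adjacent to $c_1$. It is not adjacent to $c_3$, since $Q_R$ is plain. For $i=2,3,4$ put $D_i=R-t+c_1+c_i$. By Lemma~\ref{Lem:Common}, the squares $A_3A_2D_2D_3$ and $A_3A_4D_4D_3$ are plain. The configuration $D_3$ is a pole with equators $D_2$ and $D_4$. The only common neighbours of $D_2$ and $D_4$ are $D_3$ and $R-t+c_2+c_4$. Neither is adjacent to $A_1$, so
\begin{equation}\label{Eq:NoCube}
A_1,\ D_2\text{ and }D_4\text{ have no common neighbour.}
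\end{equation}
In $G$, write $A_3=\{u,u'\}$, $A_2=\{v,u'\}$, $A_4=\{u,v'\}$ and $A_1=\{v,v'\}$. Let $g$ be the $G$-move from $A_3$ to $D_3$.

If $g$ avoids $uv$ and $u'v'$, the two plain squares are $G$-commuting. Applying $g$ to $A_1$ then contradicts~\eqref{Eq:NoCube}.

If $g$ meets both edges, we may assume that $g$ is $u\to v'$. Both plain squares are then $G$-orbits. In the first, a token travels around a cycle $u\,v\,z\,v'$, and $N_G(u)\cap N_G(z)=\{v,v'\}$. In the second, an empty place travels around a cycle $v'\,u'\,z'\,u$, where $z'$ is occupied in $A_3$. The moves from $D_3$ to $D_2$ and $D_4$ are $v'\to z$ and $z'\to u$. By Lemma~\ref{Lem:Poles} they lead from a $G$-pole to two of its equators, so $z'$ is adjacent to $z$. Then $z'\in\{v,v'\}$, although these vertices are empty in $A_3$.

So $g$ meets exactly one of the two edges. By symmetry and complementation, we may assume that $g$ is $u\to y$ with $y\notin\{v,v'\}$. Then $D_4=\{y,v'\}$ and $D_2=\{z,u'\}$, where $u\,v\,z\,y$ is a cycle and $z$ is empty in $A_3$. If $z\neq v'$, the configuration $\{z,v'\}$ contradicts~\eqref{Eq:NoCube}. Hence $z=v'$. This gives $\{u',v'\}=D_2$, which in $H$ contains $R-t$ but not $t$.

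Moreover, $A_4=\{u,v'\}$ is a $G$-pole for the cycle $u\,v\,v'\,y$, and $A_1$, $D_4$ and $\{u,v\}$ are among its equators. In $H$, the moves from $A_4$ to $A_1$ and $D_4$ are $c_4\to c_1$ and $t\to c_1$. By Lemma~\ref{Lem:Poles}, the corresponding cycle of $H$ is $t\,c_1\,c_4\,s$ for some $s$. As $t$ is not adjacent to $c_3$, we have $s\notin C$. All equators contain $R-t$, so $\{u,v\}$ does. This proves the claim.

\smallskip
By Claim~2, at most one token of $R$ is adjacent to $C$. By Claim~1, this remains true after any rearrangement of $R$ within the components of $H-C$. Each of these components has a vertex adjacent to $C$, so all tokens of $R$ lie in one component. By Claim~2 that component has two vertices adjacent to $C$. Placing tokens on both gives a contradiction.
\end{proof}

Call a pair of poles \emph{twisted} if its $G$-opposite equators are not its $H$-opposite equators. By Lemmas~\ref{Lem:Poles} and~\ref{Lem:Orbit}, a square that is commuting in only one description has a twisted pair as a diagonal. Fabila-Monroy, G\'omez-Galicia and Trujillo-Negrete~\cite{Twist} showed that twists come from twins and can be removed by twin switches. The next two lemmas are versions of their results, for which we now have short proofs.

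Call twins $r,s$ a \emph{special pair} if there are non-adjacent vertices $p,q$, the \emph{witnesses}, with $N(p)\cap N(q)=\{r,s\}$.

\begin{lemma}\label{Lem:Twisted}
Let a twisted pair of poles have $H$-cycle $p\,r\,q\,s$, named so that $\{p,r\}$ and $\{q,r\}$ are $G$-opposite. Then $\{r,s\}$ is a special pair of $H$ with witnesses $p,q$.
\end{lemma}
\begin{proof}
The configurations $\{p,r\}$ and $\{q,r\}$ are non-adjacent, and by Lemma~\ref{Lem:Poles} they have $\mu=2$. So $p,q$ are non-adjacent and $N_H(p)\cap N_H(q)=\{r,s\}$. Suppose that a vertex $t\neq s$ is adjacent to $r$ but not to $s$. By complementing $H$ we may assume that $t$ is occupied. Let $g$ be the $G$-move corresponding to $t\to r$ at the pole $P=\{p,q,t\}$.

The $H$-moves $p\to s$ and $q\to s$ lead from $P$ to $G$-opposite equators, so their $G$-labels cover the $G$-cycle. If $g$ meets that cycle, one of them generates with $t\to r$ an $H$-commuting square that is not $G$-commuting. By Lemmas~\ref{Lem:Poles} and~\ref{Lem:Orbit}, the diagonal through $P$ of this square is a pair of poles. This makes $t$ adjacent to $s$, a contradiction.

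So $g$ avoids the $G$-cycle and can be applied to both poles and all equators. It maps $P$ to $\{p,q,r\}$, which is therefore adjacent to no equator. Hence $t$ is adjacent to neither $p$ nor $q$. By Lemma~\ref{Lem:Common}(b), $g$ must map $\{p,s,t\}$ to $\{p,r,s\}$ and $\{q,s,t\}$ to $\{q,r,s\}$. The image of the pole $\{r,s,t\}$ is adjacent to both, so it is $\{p,q,r\}$ or $\{p,q,s\}$. Neither is adjacent to $\{r,s,t\}$, a contradiction.
\end{proof}

\begin{lemma}\label{Lem:Untwist}
After composing $\Phi$ with twin switches of $F_k(G)$, there are no twisted poles.
\end{lemma}
\begin{proof}
We begin with two facts about a special pair $\{r,s\}$ with witnesses $p,q$. First, $s$ is the only twin of $r$. Indeed, a twin of $r$ cannot be $p$ or $q$, so it is adjacent to both. Second, $\{p,q\}$ is not special. Otherwise $N(p)=N(q)=\{r,s\}$, the witnesses of $\{p,q\}$ are $r,s$, and $G=C_4$.

Fix a special pair $\{r,s\}$ of $G$ with witnesses $p,q$. For a $(k-1)$-set $R$ avoiding $r$ and $s$, let $d(R)$ be the difference of the indicator vectors of $\Phi(R+r)$ and $\Phi(R+s)$.

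We claim that a move along an edge $h$ of $G-r-s$ does not change $d(R)$. We may assume that $p\notin h$. There is a path from $R+r$ to $R+s$ with labels $pr$ and $ps$, and each of its edges generates a $G$-commuting square with $h$. If both squares are $H$-commuting, the claim follows. If not, say for $pr$, then $h=ab$ for a twisted cycle $p\,r\,a\,b$. The vertex $b$ is not a twin of $r$. So by Lemma~\ref{Lem:Twisted}, $\{p,a\}$ is special with witnesses $r,b$. Then $b\neq q$, as $b$ is not adjacent to $r$, and $a\neq q$, as $b\notin N(p)\cap N(q)$. We may thus use the path through $q$ instead. If this failed too, $q$ would be a twin of the end of $h$ adjacent to $r$ and $s$, which is $a$. But $p$ is the only twin of $a$. This proves the claim.

Next let $p_1\in R$ and $q_1\notin R$ be common neighbours of $r$ and $s$, and put $R_1=R-p_1+q_1$. The configurations $R+r$, $R+s$, $R_1+r$, $R_1+s$ are the equators for the cycle $p_1\,r\,q_1\,s$. The first two are not $H$-opposite, since otherwise $\{p_1,q_1\}$ would be special with witnesses $r,s$. Hence $d(R_1)=\pm d(R)$.

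Every component of $G-r-s$ contains a common neighbour of $r$ and $s$. So $d$ takes at most two values $\pm d_0$, and it is constant on the components of $F_{k-1}(G-r-s)$. One twin switch therefore makes $d$ constant.

Do this for all special pairs in turn. Another special pair $\{r_1,s_1\}$ is disjoint from $\{r,s\}$ and misses one of $p,q$. So $r$ and $s$ lie in one component of $G-r_1-s_1$. A switch for $\{r_1,s_1\}$ thus acts in the same way on $R+r$ and $R+s$, and $d$ stays constant.

If twisted poles remained, Lemma~\ref{Lem:Twisted} would give a special pair $\{r,s\}$ and a cycle $p\,r\,q\,s$ in $G$ whose $H$-opposite equators are $\{p,r\},\{q,r\}$ and $\{p,s\},\{q,s\}$. The two pairs would have the same sum of indicator vectors in $H$. This would give $d(\{p\})=-d(\{q\})$, whereas $d$ is constant and nonzero.
\end{proof}

We may now assume that the two descriptions have the same commuting squares. In particular, two moves at a configuration are disjoint in $G$ if and only if they are disjoint in $H$. It remains to show that $\Phi$ is standard.

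If one of $G,H$ is a star, then there are no disjoint moves, so both are stars. The short pairs are then exactly the pairs at distance one or two, and $\Phi$ is an automorphism of the Johnson graph $J(n,k)$. Every such automorphism is a permutation of $[n]$, possibly followed by complementation if $n=2k$~\cite[Section 9.1]{BCN}. So $\Phi$ is standard.

Assume that neither graph is a star, and fix $uv\in E(G)$. By Lemma~\ref{Lem:Labels} and symmetry, it suffices to show that the $H$-move from $R+u$ to $R+v$ does not depend on $R$. We compare two sets $R$ that differ in containing $y$ or $y'$, in three cases.

\begin{itemize}
\item[I.] \emph{The vertices $y$ and $y'$ are adjacent.} The two edges are opposite in a commuting square, so their $H$-moves agree.

\item[II.] \emph{The vertices $y\in N(u)$ and $y'\in N(v)$ are not adjacent.} The edges $yu$ and $vy'$ generate a commuting square with diagonal $A=\{y,v\}$, $A'=\{u,y'\}$, and $\mu(A,A')=2$. In $H$, write $A=\{a,a'\}$ and $A'=\{b,b'\}$, where $ab$ and $a'b'$ are the labels. The moves with $G$-label $uv$ at $A$ and at $A'$ meet both sides of the square. So their $H$-labels lie in $\{ab',a'b\}$. Only one of these is an edge, because $\mu(A,A')=2$. The two moves are therefore reverse to each other in $H$, as they are in $G$.
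\end{itemize}

If neither $u$ nor $v$ is a leaf, these two cases connect all sets $R$. If $v$ is a leaf, then $u$ has a neighbour $y$ that is not a leaf, and the claim is already known for the edge $uy$. Together with case I, the following case then connects all sets $R$.

\begin{itemize}
\item[III.] \emph{The vertex $v$ is a leaf, $y$ is as above, and $y'\in N(u)$.} Consider the $6$-cycle
\[
X_0,\dots,X_5=\{u,v\},\ \{y,v\},\ \{y,u\},\ \{y,y'\},\ \{u,y'\},\ \{v,y'\}.
\]
Consecutive moves meet in $G$, hence in $H$. The first and fourth moves are $u\to y$ and $y\to u$, so in $H$ they are $a\to b$ and $b\to a$. After complementing $H$ if necessary, the second $H$-move is $b\to c$. Here $c$ is not adjacent to $a$, since $X_0$ and $X_2$ are not adjacent. The third $H$-move must fill $b$, so it is $c'\to b$ with $c'\neq c$. Then $X_4=X_0-c'+c$. By Lemma~\ref{Lem:Common}(a), $X_5$ corresponds to a common neighbour of $c$ and $c'$. The fifth move meets $ab$, so this neighbour is $b$, and the fifth move is $c\to b$. Thus $X_2\to X_1$ and $X_4\to X_5$ have the same $H$-move.
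\end{itemize}
This gives (c) and completes the proof of Theorem~\ref{Thm:Main}.\qed

\section{Reconstruction from token graphs}\label{Sec:Rec}

To pass to disconnected graphs we use prime factorization, as Luo and Hu~\cite{LH} do for $k=2$.

\begin{lemma}\label{Lem:Prime}
If $G$ is connected of order $n$ and $2\leq k\leq n-2$, then $F_k(G)$ is prime.
\end{lemma}
\begin{proof}
In a product $X\sq Y$ every edge has one of two directions. Opposite edges of a $4$-cycle have the same direction. Two incident edges of different directions lie in a unique $4$-cycle, which is a plain square. In particular, the edges from a pole to its equators have one direction.

Suppose that two moves at a configuration meet and have different directions. They lie in a plain orbit, which after complementing is $Q_R$ as in Lemma~\ref{Lem:Orbit}, with $R\neq\emptyset$. Moves outside $C$ preserve the directions of its sides, so we may assume that some $t\in R$ is adjacent to $c_1$. With $D_i=R-t+c_1+c_i$, the edges $D_3D_2$ and $D_3D_4$ have the directions of $A_3A_2$ and $A_3A_4$, which differ. But $D_3$ is a pole with equators $D_2$ and $D_4$, a contradiction.

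So moves that meet at a configuration have the same direction. Consider the two edges with label $uv$ in cases I--III of Section~\ref{Sec:Two}, now allowing any two neighbours $y,y'$ of $u$ in case III. They are opposite in a square, or meet opposite sides of a square, or are joined by a path in which consecutive moves meet. Hence the direction of an edge depends only on its label. Adjacent labels have the same direction and $G$ is connected, so only one direction occurs.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Rec}]
We may assume that $2\leq k\leq n/2$. For connected graphs the statement is~\cite[Theorem 1.1]{LH} if $k=2$, and it follows from Theorem~\ref{Thm:Main} if $k\geq3$.

In general, let $G$ have components $G_i$ of orders $n_i$. The components of $F_k(G)$ are the products of graphs $F_{k_i}(G_i)$ with $\sum_ik_i=k$. For a connected prime graph $P$, let $m_P$ denote its multiplicity as a factor, which is well defined by Theorem~\ref{Thm:SV}. Sum, over all vertices of $F_k(G)$, the value of $m_P$ on the component of that vertex. We obtain the isomorphism invariant
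\[
\sum_i\sum_j\binom{n_i}{j}\binom{n-n_i}{k-j}\,m_P(F_j(G_i)).
\]
The term for $G_i$ depends only on $G_i$, $n$ and $k$. So in the equality of the invariants of $G$ and $H$ we may cancel pairs of isomorphic components.

Suppose that some components remain. Let $G_1$ be a largest one, say in $G$, and let $m$ be its order. Then $m\geq2$, because the remaining parts of $G$ and $H$ have the same order and no common component. Put $j=\min(k,\lfloor m/2\rfloor)$ and $P=F_j(G_1)$. This graph is prime, by Lemma~\ref{Lem:Prime} if $m\geq4$ and because its order is prime if $m\leq3$. Since $k-j\leq n-m$, the term for $G_1$ is positive.

Hence $P$ is a factor of $F_l(H_1)$ for some $1\leq l\leq k$ and some remaining component $H_1$ of $H$, of order $m'\leq m$. Comparing orders gives
\[
\binom mj\leq\binom{m'}l\leq\binom ml\leq\binom mj.
\]
So $m'=m$ and $l\in\{j,m-j\}$, and $F_j(G_1)\cong F_j(H_1)$. By the connected case, which is trivial for $j=1$, we get $G_1\cong H_1$. This contradicts the cancellation.
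\end{proof}

\begin{thebibliography}{99}
\bibitem{BC} D.~Belotserkovskiy and J.~P.~Chen. Uniqueness of the second eigenspace of the interchange process. arXiv:2511.03402, 2025.
\bibitem{BCN} A.~E.~Brouwer, A.~M.~Cohen and A.~Neumaier. \emph{Distance-Regular Graphs}. Springer, 1989.
\bibitem{CLR} P.~Caputo, T.~M.~Liggett and T.~Richthammer. Proof of Aldous' spectral gap conjecture. \emph{J. Amer. Math. Soc.} 23:831--851, 2010.
\bibitem{Token} R.~Fabila-Monroy, D.~Flores-Pe\~naloza, C.~Huemer, F.~Hurtado, J.~Urrutia and D.~R.~Wood. Token graphs. \emph{Graphs Combin.} 28:365--380, 2012.
\bibitem{Cuts} R.~Fabila-Monroy, S.~G.~G\'omez-Galicia, D.~Gregorio-Longino, T.~I.~Hoekstra-Mendoza and A.~Trujillo-Negrete. On the automorphisms of token graphs generated by 2-cuts with the same neighbours. \emph{Graphs Combin.} 42, 2026. arXiv:2408.04059.
\bibitem{Twist} R.~Fabila-Monroy, S.~G.~G\'omez-Galicia and A.~L.~Trujillo-Negrete. Automorphisms of token graphs that send 4-cycles generated by two edges to cycles generated by a 4-cycle and two tokens. arXiv:2609.25529, 2026.
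\bibitem{FT} R.~Fabila-Monroy and A.~L.~Trujillo-Negrete. Connected ($C_4$,diamond)-free graphs are uniquely reconstructible from their token graphs. arXiv:2207.12336, 2022.
\bibitem{Feng} Y.-Q.~Feng. Automorphism groups of Cayley graphs on symmetric groups with generating transposition sets. \emph{J. Combin. Theory Ser. B} 96:67--72, 2006.
\bibitem{Gan13} A.~Ganesan. Automorphism groups of Cayley graphs generated by connected transposition sets. \emph{Discrete Math.} 313:2482--2485, 2013.
\bibitem{Gan15} A.~Ganesan. Automorphism group of the complete transposition graph. \emph{J. Algebraic Combin.} 42:793--801, 2015.
\bibitem{GdM} D.~Gijswijt and F.~de~Meijer. Automorphism groups of Cayley graphs generated by general transposition sets. \emph{Electron. J. Combin.} 31(3):P3.27, 2024.
\bibitem{HIK} R.~Hammack, W.~Imrich and S.~Klav\v{z}ar. \emph{Handbook of Product Graphs}, second edition. CRC Press, 2011.
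\bibitem{Luo} Y.~Luo. Almost every graph is reconstructible from its token graphs. arXiv:2608.22094, 2026.
\bibitem{LH} Y.~Luo and H.~Hu. Reconstruction and symmetry of two-token graphs. arXiv:2610.14135, 2026.
\end{thebibliography}

\end{document}
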